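\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,paralist,colortbl,hyperref}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Res}{\mathsf{Res}}
\newcommand{\proj}{\mathsf{proj}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\diag}{\mathsf{diag}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\PGL}{\mathsf{PGL}}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\PGO}{\mathsf{PGO}}
\newcommand{\PGE}{\mathsf{PGE}}
\newcommand{\POm}{\mathsf{P\Omega}}
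\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\grey}{\rowcolor[gray]{0.85}}

\begin{document}
\title{Projectivity groups in spherical buildings of simply laced type: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Busch, Schillewaert and Van Maldeghem determined the special and general projectivity groups of all irreducible residues in spherical buildings of simply laced type. We give a short proof of their theorem. For buildings over a field, we show that the general projectivity group is generated by the special one and a standard graph automorphism, and we read off the special one from the weight lattice modulo the root lattice. Both descriptions also hold for reducible residues. They yield a necessary and sufficient condition on the diagram for the two groups to coincide.
\end{abstract}
\maketitle

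\section{Introduction}

Tits introduced spherical buildings as the natural geometries of the simple groups of Lie type. In such a group, the stabiliser of a simplex $F$ is a parabolic subgroup, and the elements that also fix a given opposite simplex form a Levi subgroup. The group which the latter induces on the residue of $F$ usually contains outer diagonal automorphisms, and one would like to know which ones.

Projective geometry suggests another way to act on this residue. Opposite simplices have canonically isomorphic residues. Composing these isomorphisms along closed paths gives the \emph{general projectivity group} $\Pi(F)$, and the paths of even length give the \emph{special projectivity group} $\Pi^+(F)$. For generalised polygons these groups were studied by Knarr \cite{Kna} and Van Maldeghem \cite[Chapter~8]{Mal}. In higher rank they occur in the rigidity theorems of Leeb \cite{Leeb} and of Kramer and Weiss \cite{KW}.

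Busch, Schillewaert and Van Maldeghem \cite{BSV} proved that $\Pi^+(F)$ is the group induced by the Levi subgroup. Their main theorem \cite[Theorem~E]{BSV} lists $\Pi^+(F)$ and $\Pi(F)$ for every irreducible residue in a building of simply laced type. The special group is the full linear group of the residue, except possibly for
\begin{compactenum}[$(i)$]
\item $\sD_\ell$ in $\sD_r$, with $3\le\ell<r$, and $\sA_{r-1}$ in $\sD_r$, with $r$ even;
\item $\sA_5$ in $\sE_6$;
\item $\sD_6$ in $\sE_7$, and one of the three subdiagrams $\sA_5$ of $\sE_7$.
\end{compactenum}
The non-simply laced types were treated afterwards by Busch and Van Maldeghem \cite{BV}.

There are two arguments in \cite{BSV}. One is a computation with the torus, attributed there to the referee, and it gives only $\Pi^+(F)$. The other reaches $\Pi(F)$ as well. It constructs projectivities of length $3$ or $4$, residue by residue, in polar and parapolar spaces, and it relies on generation theorems, on a connectivity theorem for opposite chambers, and on special results for small fields.

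The proof below needs none of these tools. It consists of three observations.
\begin{itemize}
\item If an automorphism induces an even projectivity on one residue, then it does so on all residues of that type. Every root elation is trivial on one of them. Hence the whole little projective group acts by even projectivities.
\item It follows that a perspectivity, followed by any group element that leads back to $F$, is an odd projectivity. A lift of a suitable element of the Weyl group makes this projectivity exactly the standard graph automorphism of the residue.
\item The diagonal automorphisms missing from $\Pi^+(F)$ are measured by a quotient of the fundamental group of the \emph{ambient} root system. This locates all exceptions at once.
\end{itemize}

Let us say what is borrowed. The equality of $\Pi^+(F)$ with the Levi action is due to Knarr in rank $2$ and to \cite{BSV,BV} in general. We follow their use of the unipotent radical for one inclusion. For the other, the first observation shortens their transport argument and removes the central elations used in \cite{BSV}. Our generators for $\Pi^+(F)$ are those of \cite[\S8.1]{BSV}. The finite group in the third observation is familiar as the component group of the centre of a Levi subgroup, see \cite[Chapitre~II]{Bon}. The Weyl group element comes from the theory of normalisers of parabolic subgroups \cite{How}, its lift is due to Tits \cite{Tits66}, and Lemma~\ref{lift} is known \cite[Proposition~9.3.5]{Spr}. As far as we know, the use of these lifts to determine $\Pi(F)$ is new.

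We recover the whole of \cite[Theorem~E]{BSV}, with two entries for $\sD_r$, $r$ odd, corrected; see Remark~\ref{corrections}. For irreducible buildings of simply laced type, Theorems~A to~D of \cite{BSV} come out along the way.

\section{Preliminaries and statement of the Main Results}

\subsection{Spherical buildings}
Our references are \cite{AB,Tits74}. Throughout, $\Delta$ is a thick irreducible spherical building of rank $r\ge2$, viewed as a simplicial complex, with type set $I$ and Weyl group $W=\langle s_i\mid i\in I\rangle$. Diagrams are labelled as in \cite{Bou}, and groups act on the left. The letter $F$ denotes a simplex that is neither empty nor a chamber. We write $J$ for its type and $K=I\setminus J$ for its cotype. The chambers of the residue $\Res(F)$ are identified with the chambers of $\Delta$ containing $F$.

Let $w_K$ be the longest element of $W_K=\langle s_k\mid k\in K\rangle$, and put $w_0=w_I$. Conjugation by $w_K$ defines the \emph{opposition} $\op_K$ of the diagram $K$. On a connected simply laced diagram it is the non-trivial symmetry for $\sA_n$ ($n\ge2$), $\sD_n$ ($n$ odd) and $\sE_6$, and the identity otherwise. If $J$, or equivalently $K$, is stable under $\op_I$, we call it \emph{self-opposite} and put
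\[\sigma_K=\op_K\circ\op_I|_K.\]

For a chamber $C$, the projection $\proj_F(C)$ is the chamber through $F$ nearest to $C$. It lies in each apartment containing $C$ and $F$. We use three basic facts.
\begin{compactenum}[(B1)]
\item For opposite simplices $F,F'$, projection gives mutually inverse isomorphisms $\proj^F_{F'}\colon\Res(F)\to\Res(F')$ and $\proj^{F'}_F$. If $J$ is self-opposite, they permute the types according to $\sigma_K$ \cite[3.28, 3.29]{Tits74}.
\item Any two chambers, and hence any two simplices of equal type, have a common opposite \cite[3.30]{Tits74}.
\item An automorphism of a thick spherical building is trivial if it fixes an apartment pointwise and fixes all chambers adjacent to one chamber of that apartment \cite[4.1.1]{Tits74}.
\end{compactenum}

Suppose that an apartment $\Sigma$ contains a chamber $C\supseteq F$ and a simplex $F'$ opposite $F$. Let $W$ act on $\Sigma$ with fundamental chamber $C$, and write $|w|$ for the length of $w$. The chambers of $\Sigma$ through $F'$ are the $ww_0C$ with $w\in W_K$, and $ww_0C$ has distance $|w_0|-|w|$ from $C$. Therefore
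\begin{equation}\label{gate}
\proj_{F'}(C)=w_Kw_0C.
\end{equation}

A \emph{root} $\alpha$ is a half-apartment, bounded by a wall $\partial\alpha$. The \emph{root group} $U_\alpha$ consists of the automorphisms that fix pointwise all chambers with a panel in $\alpha\setminus\partial\alpha$. The building is \emph{Moufang} if, for every root $\alpha$ and every panel in $\partial\alpha$, the group $U_\alpha$ is transitive on the chambers through that panel which are not in $\alpha$. This always holds for $r\ge3$ \cite{Tits77}. The root groups generate the \emph{little projective group} $\Aut^\dagger(\Delta)$.

\subsection{Groups of projectivities}
The isomorphisms in (B1) are the \emph{perspectivities}. A \emph{projectivity} is a composite of perspectivities, and it is \emph{even} or \emph{odd} if it can be written with an even or odd number of factors. The projectivities from $\Res(F)$ to itself form $\Pi(F)$, and the even ones form $\Pi^+(F)$. The index $n(J)=[\Pi(F):\Pi^+(F)]$ is $1$ or $2$. If $J$ is not self-opposite, then no odd projectivity returns to $F$, so $n(J)=1$. Every automorphism $g$ of $\Delta$ satisfies
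\begin{equation}\label{equiv}
g\circ\proj^F_{F'}=\proj^{gF}_{gF'}\circ g\qquad\text{on }\Res(F).
\end{equation}

\subsection{Chevalley groups and their Levi subgroups}\label{chev}
By the classification in \cite{Tits74}, a building of type $\sA_r$, $r\ge3$, is a projective space over a skew field. A building of type $\sD_r$, $r\ge4$, or $\sE_6,\sE_7,\sE_8$ is the building of an adjoint Chevalley group $G$ over a field $\K$, and $G=\Aut^\dagger(\Delta)$.

Let $G$ be an adjoint Chevalley group of simply laced type, with standard apartment $\Sigma$, standard chamber $C$, simple roots $\alpha_i$, fundamental weights $\omega_i$ and Cartan matrix $(a_{ik})$. The weight lattice $P$ has basis $(\omega_i)$, and the root lattice $Q$ is spanned by the $\alpha_i=\sum_ka_{ik}\omega_k$. We write $x_\alpha(u)$ for the root elements and put
\begin{gather*}
x_{\pm i}(u)=x_{\pm\alpha_i}(u),\qquad n_i(t)=x_i(t)x_{-i}(-t^{-1})x_i(t),\\
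n_i=n_i(1),\qquad h_i(t)=n_i(t)n_i^{-1},
\end{gather*}
for $u\in\K$ and $t\in\K^\times$. The following facts can be found in \cite[Chapters~6--8]{Car} and \cite[\S3]{Ste}; for (C3) see \cite{Tits66} or \cite[\S9.3]{Spr}.
\begin{compactenum}[(C1)]
\item The $h_i(t)$ generate the pointwise stabiliser $H$ of $\Sigma$ in $G$, and $h_i(t)$ conjugates $x_{\pm k}(u)$ to $x_{\pm k}(t^{\pm a_{ik}}u)$.
\item The element $n_i$ acts on $\Sigma$ as $s_i$. It conjugates $x_{\pm\alpha}(u)$ to $x_{\pm s_i\alpha}(\epsilon u)$, where the sign $\epsilon=\epsilon(i,\alpha)$ is the same for $\alpha$ and $-\alpha$.
\item The $n_i$ satisfy the braid relations. Hence $n_w=n_{i_1}\cdots n_{i_m}$ is independent of the reduced expression $w=s_{i_1}\cdots s_{i_m}$.
\item For $F\subseteq C$, the stabiliser of $F$ in $G$ is $U_FG_KH$. Here $U_F$ acts trivially on $\Res(F)$, and $G_K$ is generated by the $x_{\pm k}(u)$ with $k\in K$. The Levi subgroup $G_KH$ fixes the simplex of $\Sigma$ opposite $F$.
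\end{compactenum}
As $G$ is transitive on chambers, we may always take $F\subseteq C$. Then $\Res(F)$ is the building of the adjoint Chevalley group $G_K^\dagger$ of type $K$, and $G_K$ induces this group, the $x_{\pm k}(u)$ acting as its standard generators. Since $G_K^\dagger$ is transitive on the chambers of $\Res(F)$, we have:
\begin{equation}\label{recog}
\begin{gathered}
\text{an automorphism of $\Res(F)$ fixing $C$ is determined}\\
\text{by the way it conjugates the $x_{\pm k}(u)$, $k\in K$.}
\end{gathered}
\end{equation}
We need two kinds of such automorphisms, see \cite[\S\S7.1, 12.2]{Car}. For $k\in K$, the \emph{diagonal automorphism} $d_k(t)$ conjugates $x_{\pm k}(u)$ to $x_{\pm k}(t^{\pm1}u)$ and centralises the other generators. The $d_k(t)$ generate a group $T_K\cong(\K^\times)^K$, which fixes the standard apartment of $\Res(F)$ pointwise, and $\widehat G_K=G_K^\dagger T_K$ is the \emph{full linear group} of the residue. For a symmetry $\sigma$ of the diagram $K$, the \emph{standard graph automorphism} $\gamma_\sigma$ conjugates $x_{\pm k}(u)$ to $x_{\pm\sigma(k)}(u)$ for all $k\in K$. In particular, $\gamma_{\id}=\id$.

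\subsection{Main results}
The first theorem contains \cite[Theorem~A]{BSV}; see also \cite{BV}.

\begin{theo}\label{A}
Let $\Delta$ be Moufang and let $F,F''$ be simplices of the same type. The even projectivities $\Res(F)\to\Res(F'')$ are exactly the restrictions of the elements of $\Aut^\dagger(\Delta)$ that map $F$ to $F''$. In particular, $\Pi^+(F)$ is the group induced on $\Res(F)$ by the stabiliser of $F$ in $\Aut^\dagger(\Delta)$.
\end{theo}

The next theorem describes both groups uniformly. The cotype need not be connected. We write $k\sim j$ for adjacent nodes of the diagram, and we put
\[A_J=P\Big/\Big(Q+\sum_{j\in J}\Z\omega_j\Big).\]

\begin{theo}\label{B}
Let $\Delta$ be the building of a Chevalley group of simply laced type over $\K$.
\begin{compactenum}[$(i)$]
\item The group $\Pi^+(F)$ is generated by $G_K^\dagger$ and the elements $\prod_{k\in K,\,k\sim j}d_k(t)$, for $j\in J$ and $t\in\K^\times$. It is normal in $\widehat G_K$, with quotient $A_J\otimes_\Z\K^\times$.
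\item If $J$ is self-opposite, then $\Pi(F)=\Pi^+(F)\langle\gamma_{\sigma_K}\rangle$.
\end{compactenum}
\end{theo}

The \emph{polar type} of $\sA_r,\sD_r,\sE_6,\sE_7,\sE_8$ is $\{1,r\},\{2\},\{2\},\{1\},\{8\}$, respectively. Following \cite{BSV}, we call $J$ \emph{polar closed} if $I\setminus J$ arises from $I$ by repeatedly deleting the polar type of a connected component. The last sentence of the next theorem gives Theorems~B and~C of \cite{BSV} in our setting.

\begin{theo}\label{C}
Let $\Delta$ have simply laced type. Then $n(J)=2$ if and only if $J$ is self-opposite and $\sigma_K\ne\id$. In particular, $n(J)=1$ if $J$ is polar closed, and $n(J)=2$ if $J$ is self-opposite and $K$ has a connected component $K_0$ with $|K_0|\ge2$ such that $I\setminus K_0$ is not polar closed.
\end{theo}

\begin{nota}
The group $\PSL_n(\K,a)$ is the image in $\PGL_n(\K)$ of the matrices whose determinant is an $a$th power. Consider the quadratic form $\sum_{i=1}^\ell X_iX_{-i}$ on the space with basis $e_{\pm1},\dots,e_{\pm\ell}$. Its isometries and its similitudes induce the projective groups $\PGO_{2\ell}(\K)$ and $\overline{\PGO}_{2\ell}(\K)$. A superscript $\circ$ denotes the subgroup preserving both families of maximal singular subspaces. The Chevalley group of type $\sD_\ell$ is $\POm_{2\ell}(\K)$. Adjoining to it the similitudes $\varphi_t\colon e_i\mapsto te_i$, $e_{-i}\mapsto e_{-i}$ ($i>0$) gives $\overline{\POm}_{2\ell}(\K)$. The full linear group of type $\sE_m$ is $\PGE_m(\K)$. Finally, $X.2$ is the extension of $X$ by the non-trivial standard graph automorphism. For $\PSL_n(\K,2).2$ with $n$ even, this automorphism is a symplectic polarity, as we shall check.
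\end{nota}

We can now state the classification \cite[Theorems~D and~E]{BSV}.

\begin{theo}\label{D}
Let $\Delta$ have simply laced type and let $K$ be connected.
\begin{compactenum}[$(i)$]
\item If $\Delta$ is a projective space over a skew field $\LL$ and $|K|=n-1$, then $\Pi^+(F)=\Pi(F)=\PGL_n(\LL)$.
\item If $\Delta$ has type $\sD_r$, $r\ge4$, or $\sE_6,\sE_7,\sE_8$, then $\Pi^+(F)$ and $\Pi(F)$ are as in Tables~\ref{tabD} and~\ref{tabE}.
\end{compactenum}
All groups act on the residue in their natural way.
\end{theo}

In the tables, the sign $=$ means that $\Pi(F)=\Pi^+(F)$. The shaded rows are those in which $\Pi^+(F)$ can be smaller than the full linear group.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|c|c|}\hline
$\Res(F)$ & Condition & $\Pi^+(F)$ & $\Pi(F)$\\ \hline
$\sA_1$ & & $\PGL_2(\K)$ & $=$\\
$\sA_{n-1}$, $3\le n<r$ & $r$ even, or $r-1,r\notin K$ & $\PGL_n(\K)$ & $\PGL_n(\K).2$\\
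$\sA_{n-1}$, $3\le n\le r$ & $r$ odd, one of $r-1,r$ in $K$ & $\PGL_n(\K)$ & $=$\\
\grey $\sA_{r-1}$ & $r$ even & $\PSL_r(\K,2)$ & $\PSL_r(\K,2).2$\\
\grey $\sD_\ell$, $3\le\ell<r$ & $r-\ell$ even & $\PGO^\circ_{2\ell}(\K)$ & $=$\\
\grey $\sD_\ell$, $3\le\ell<r$ & $r-\ell$ odd & $\PGO^\circ_{2\ell}(\K)$ & $\PGO_{2\ell}(\K)$\\ \hline
\end{tabular}\medskip
\caption{Type $\sD_r$. The cotype $\{r-2,r-1,r\}$ counts as $\sD_3$, not as $\sA_3$.}\label{tabD}
\end{table}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|c|c|}\hline
$\Delta$ & $\Res(F)$ & $\Pi^+(F)$ & $\Pi(F)$\\ \hline
$\sE_6,\sE_7,\sE_8$ & $\sA_1$ & $\PGL_2(\K)$ & $=$\\ \hline
$\sE_6$ & $\sA_2$, $K=\{2,4\}$ & $\PGL_3(\K)$ & $\PGL_3(\K).2$\\
$\sE_6$ & any other $\sA_{n-1}$, $3\le n\le5$ & $\PGL_n(\K)$ & $=$\\
\grey $\sE_6$ & $\sA_5$ & $\PSL_6(\K,3)$ & $=$\\
$\sE_6$ & $\sD_4$ & $\overline{\PGO}^\circ_8(\K)$ & $\overline{\PGO}_8(\K)$\\
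$\sE_6$ & $\sD_5$ & $\overline{\PGO}^\circ_{10}(\K)$ & $=$\\ \hline
\grey $\sE_7$ & $\sA_5$, $K=\{2,4,5,6,7\}$ & $\PSL_6(\K,2)$ & $\PSL_6(\K,2).2$\\
$\sE_7,\sE_8$ & any other $\sA_{n-1}$, $n\ge3$ & $\PGL_n(\K)$ & $\PGL_n(\K).2$\\
$\sE_7,\sE_8$ & $\sD_4$ & $\overline{\PGO}^\circ_8(\K)$ & $=$\\
$\sE_7,\sE_8$ & $\sD_\ell$, $\ell$ odd, $\ell\ge5$ & $\overline{\PGO}^\circ_{2\ell}(\K)$ & $\overline{\PGO}_{2\ell}(\K)$\\
\grey $\sE_7$ & $\sD_6$ & $\overline{\POm}_{12}(\K)$ & $=$\\
$\sE_8$ & $\sD_6$ & $\overline{\PGO}^\circ_{12}(\K)$ & $=$\\
$\sE_7,\sE_8$ & $\sE_6$ & $\PGE_6(\K)$ & $\PGE_6(\K).2$\\
$\sE_8$ & $\sE_7$ & $\PGE_7(\K)$ & $=$\\ \hline
\end{tabular}\medskip
\caption{Types $\sE_6$, $\sE_7$ and $\sE_8$.}\label{tabE}
\end{table}

\section{General observations and proof of Theorem~\ref{A}}

In this section $\Delta$ is Moufang. We first recall a standard property of unipotent radicals, compare \cite[Proposition~24.21]{MPW}, together with its proof.

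\begin{lem}\label{unip}
Let $R$ be a simplex that is neither empty nor a chamber.
\begin{compactenum}[$(i)$]
\item If $R\in\alpha\setminus\partial\alpha$, then $U_\alpha$ acts trivially on $\Res(R)$.
\item If $F$ and $F''$ are opposite $R$, then some element of $\Aut^\dagger(\Delta)$ fixes $R$, acts trivially on $\Res(R)$ and maps $F$ to $F''$.
\end{compactenum}
\end{lem}

\begin{proof}
$(i)$ Let $\Sigma\supseteq\alpha$ be an apartment. Every panel of $\Sigma$ containing $R$ lies in $\alpha\setminus\partial\alpha$, so $U_\alpha$ fixes all chambers through these panels. Now apply (B3) to $\Res(R)$.

$(ii)$ Choose a chamber $C\supseteq R$ and apartments $\Sigma\ni C,F$ and $\Sigma''\ni C,F''$. The isomorphism $\Sigma\to\Sigma''$ fixing $C$ maps $F$ to $F''$. It takes a minimal gallery $(C_0,\dots,C_m)$ from $C$ to $\proj_F(C)$ to a minimal gallery $(C_0'',\dots,C_m'')$ of the same type from $C$ to $\proj_{F''}(C)$. If the galleries agree, then $F=F''$.

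Otherwise, let $i$ be minimal with $C_i\ne C_i''$, and let $\alpha$ be the root of $\Sigma$ containing $C_{i-1}$ but not $C_i$. The wall $\partial\alpha$ separates $C$ from $\proj_F(C)$. So it does not contain $F$, nor therefore the opposite simplex $R$. Thus $R\in\alpha\setminus\partial\alpha$. Some $u\in U_\alpha$ maps $C_i$ to $C_i''$. It fixes $C_0,\dots,C_{i-1}$, and it is trivial on $\Res(R)$ by $(i)$. Replace $F$, $\Sigma$ and the first gallery by their images under $u$. The galleries now agree one step further, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $R$ be opposite $F$ and $F''$, and take $u$ as in Lemma~\ref{unip}$(ii)$. By \eqref{equiv} we have $u\circ\proj^R_F=\proj^R_{F''}$, so $u$ restricts to $\proj^R_{F''}\circ\proj^F_R$ on $\Res(F)$. Every even projectivity is a composite of such maps, and hence is induced by an element of $\Aut^\dagger(\Delta)$.

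For the converse, call $g\in\Aut^\dagger(\Delta)$ \emph{even at $F$} if its restriction $\Res(F)\to\Res(gF)$ is an even projectivity. If $F'$ is opposite $F$, then \eqref{equiv} gives
\[g|_{\Res(F')}=\proj^{gF}_{gF'}\circ g|_{\Res(F)}\circ\proj^{F'}_F.\]
So if $g$ is even at $F$, it is even at $F'$. By (B2), an element that is even at one simplex of type $J$ is even at all of them. Such elements form a group, and it remains to see that this group contains every root group $U_\alpha$.

Realise an apartment containing $\alpha$ in the reflection representation of $W$, and pick a vector $x$ in the open cone of a simplex of type $J$. As $W$ acts irreducibly, the orbit $Wx$ is not contained in the hyperplane of $\partial\alpha$. Reflecting in this hyperplane if necessary, we find a simplex $R$ of type $J$ in $\alpha\setminus\partial\alpha$. By Lemma~\ref{unip}$(i)$, all elements of $U_\alpha$ induce the identity on $\Res(R)$, so they are even at $R$.
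\end{proof}

\begin{coro}\label{odd}
Let $F'$ be opposite $F$, and suppose that $g\in\Aut^\dagger(\Delta)$ maps $F'$ to $F$. Then $\tau=g\circ\proj^F_{F'}$ is an odd projectivity, and $\Pi(F)=\Pi^+(F)\langle\tau\rangle$.
\end{coro}

\begin{proof}
The restriction of $g$ to $\Res(F')$ is even by Theorem~\ref{A}. Any two odd members of $\Pi(F)$ differ by an even one.
\end{proof}

\section{Projective spaces}

Since skew fields are allowed in type $\sA_r$, we deal with this type by linear algebra.

\begin{proof}[Proof of Theorem~\ref{D}$(i)$]
Let $\Delta$ be the building of a right vector space $V$ of dimension $r+1$ over $\LL$. Write $K=\{a+1,\dots,b-1\}$, so that $n=b-a\le r$. Let $F'$ be opposite $F$ and let $C\supseteq F$ be any chamber. An apartment through $C$ and $F'$ gives a basis $e_1,\dots,e_{r+1}$ whose initial segments span the members of $C$, while the members of $F'$ are spanned by final segments. Put
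\[X=\langle e_i\mid i\le a\rangle,\quad Y=\langle e_i\mid i\le b\rangle,\quad X'=\langle e_i\mid i>b\rangle,\quad Y'=\langle e_i\mid i>a\rangle.\]
These subspaces depend only on $F$ and $F'$, and the two residues are the projective spaces of $Y/X$ and $Y'/X'$. By \eqref{gate}, the chamber $\proj_{F'}(C)$ is obtained by listing the basis backwards, except that $e_{a+1},\dots,e_b$ keep their order. So $\proj^F_{F'}$ is induced by the linear isomorphisms $Y/X\cong Y\cap Y'\cong Y'/X'$. Hence $\Pi(F)\le\PGL_n(\LL)$.

Conversely, $\GL_n(\LL)$ is generated by the elementary matrices and the matrices $\diag(t,1,\dots,1)$. The former are induced on $Y/X$ by elementary matrices of $V$ that fix $F$. The latter are induced by the diagonal matrices of $V$ with $t$ in position $a+1$, with $t^{-1}$ in one position outside $\{a+1,\dots,b\}$, and with $1$ elsewhere. These are products of elementary matrices, because $\diag(t,t^{-1})=m(t)m(-1)$ for
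\[m(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-t^{-1}&1\end{pmatrix}\begin{pmatrix}1&t\\0&1\end{pmatrix}.\]
Elementary matrices act as elements of root groups, so Theorem~\ref{A} gives $\PGL_n(\LL)\le\Pi^+(F)$.
\end{proof}

\section{Proof of Theorem~\ref{B}}

We use the notation of Section~\ref{chev}.

\subsection{The special group}
By Theorem~\ref{A} and (C4), we have $\Pi^+(F)=G_K^\dagger\overline H$, where $\overline H$ is the group induced by $H$ on $\Res(F)$. By (C1) and \eqref{recog}, the element $h_i(t)$ induces
\[\prod_{k\in K}d_k(t^{a_{ik}}).\]
For $i\in K$ this lies in $G_K^\dagger$. For $i\in J$ it is the inverse of the corresponding product in the statement. This gives the generators.

Identify $T_K$ with $(P/\sum_{j\in J}\Z\omega_j)\otimes\K^\times$ by sending $d_k(t)$ to $\omega_k\otimes t$. Then $h_i(t)$ induces $\alpha_i\otimes t$, and so $T_K/\overline H\cong A_J\otimes\K^\times$. Moreover $G_K^\dagger\cap T_K\le\overline H$, by (C1) applied to $G_K^\dagger$. As $G_K^\dagger$ is normal in $\widehat G_K$ and $T_K$ is abelian, $\Pi^+(F)$ is normal in $\widehat G_K$ with quotient $T_K/\overline H$. This proves $(i)$.

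\subsection{The general group}
The signs in (C2) could spoil the identification of an odd projectivity when $-1$ is not a square in $\K$. The following known lemma \cite[Proposition~9.3.5]{Spr} shows that they do not.

\begin{lem}\label{lift}
If $w\alpha_k=\alpha_m$ with $k,m\in I$, then $n_w$ conjugates $x_{\pm k}(u)$ to $x_{\pm m}(u)$.
\end{lem}

\begin{proof}
By (C2), it conjugates $x_{\pm k}(u)$ to $x_{\pm m}(\epsilon u)$ for a single sign $\epsilon$. Hence $n_wn_kn_w^{-1}=n_m(\epsilon)=h_m(\epsilon)n_m$. On the other hand, $ws_k=s_mw$ has length $|w|+1$, since $w\alpha_k$ is positive. So $n_wn_k=n_mn_w$ by (C3), and therefore $h_m(\epsilon)=1$. Applying (C1) to a neighbour of $m$ in the diagram gives $\epsilon=1$ in $\K$.
\end{proof}

Now let $J$ be self-opposite, let $F'$ be the simplex of $\Sigma$ opposite $F$, and put $v=w_Kw_0$. Conjugation by $w_0$ preserves $\{s_k\mid k\in K\}$, so it fixes $w_K$, and $v^2=1$. Also, $w_0$ interchanges $F$ and $F'$, while $w_K$ fixes both. By Corollary~\ref{odd}, we have $\Pi(F)=\Pi^+(F)\langle\tau\rangle$ for
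\[\tau=n_v\circ\proj^F_{F'}.\]
By \eqref{gate}, $\tau C=v^2C=C$. Since $G_K$ fixes $F$ and $F'$, it commutes with $\proj^F_{F'}$, by \eqref{equiv}. Thus $\tau$ conjugates the $x_{\pm k}(u)$, $k\in K$, in the same way as $n_v$. Finally,
\[v\alpha_k=w_K(-\alpha_{\op_I(k)})=\alpha_{\sigma_K(k)}\qquad(k\in K).\]
Lemma~\ref{lift} and \eqref{recog} now give $\tau=\gamma_{\sigma_K}$. This proves $(ii)$.\qed

\section{Proof of Theorem~\ref{C}}

We may assume that $J$ is self-opposite. Then $\Pi(F)$ has odd members, since by (B2) there are three pairwise opposite simplices of type $J$. If $\sigma_K\ne\id$, these do not preserve types, by (B1), and so $n(J)=2$.

Suppose that $\sigma_K=\id$. For types $\sD$ and $\sE$, Theorem~\ref{B}$(ii)$ gives $n(J)=1$. For type $\sA_r$, we have $r\ge3$ because $J$ is self-opposite. Each component of $K$ is stable under $\op_K$, hence under $\op_I$, so it is an interval centred in the diagram. Then $K$ is connected, and $n(J)=1$ by Theorem~\ref{D}$(i)$, which is already proved.

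This establishes the criterion. The other assertions follow from it and from the next lemma, whose second part is applied to $K_0$.

\begin{lem}\label{list}
If $J$ is polar closed, then $K$ is self-opposite and $\sigma_K=\id$. Conversely, suppose that $K$ is connected and self-opposite, with $|K|\ge2$ and $\sigma_K=\id$. Then $J$ is polar closed, and $K$ is one of the following proper subdiagrams:
\begin{compactenum}[$(i)$]
\item a centred interval in $\sA_r$;
\item $\sD_\ell$ in $\sD_r$, with $\ell\ge3$ and $r-\ell$ even;
\item $\sA_5$ or $\{3,4,5\}$ in $\sE_6$;
\item $\sD_4$, $\sD_6$ or $\sE_7$ in $\sE_7$ or $\sE_8$.
\end{compactenum}
\end{lem}

\begin{proof}
Deleting the polar type has the following effect, where $\sD_2=\sA_1\times\sA_1$ and $\sD_3=\sA_3$:
\[\sA_r\to\sA_{r-2},\qquad\sD_r\to\sA_1\times\sD_{r-2},\qquad\sE_6\to\sA_5,\qquad\sE_8\to\sE_7\to\sD_6.\]
In each step, the opposition of the larger diagram restricts to that of the smaller. This proves the first assertion. Iterating these steps, and deleting the factors $\sA_1$, we reach every diagram in the list. It remains to show that the list is complete.

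This is clear for $\sA_r$. If $\op_I$ is trivial, then so is $\op_K$, and $K$ has type $\sD_\ell$ with $\ell$ even, or $\sE_7$. In $\sD_r$ with $r$ odd, $\op_I$ moves only $r-1$ and $r$. If $K$ avoided these nodes, it would have type $\sA$, with $\op_K$ non-trivial and $\op_I|_K$ trivial. So $K$ contains both and has type $\sD_\ell$ with $\ell$ odd. In $\sE_6$, the candidates are $\{2,4\}$, $\{3,4,5\}$, $\sD_4$ and $\sA_5$, and $\sigma_K\ne\id$ for the first and the third.
\end{proof}

\section{Irreducible residues---Proof of Theorem~\ref{D}$(ii)$}

Theorem~\ref{B} determines both groups. We only have to write them in the notation of the tables.

\subsection{Matrix models}
We use the standard realisations of the classical Chevalley groups \cite[\S11.3]{Car}. The $E_{i,j}$ are matrix units, and $x_{-k}(u)$ is the transpose of $x_k(u)$. The nodes of $K$ are relabelled as in \cite{Bou}. Each identification below is an application of \eqref{recog}.

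\emph{Type $\sA_{n-1}$.} Here $x_k(u)=1+uE_{k,k+1}$, $G_K^\dagger=\PSL_n(\K)$ and $\widehat G_K=\PGL_n(\K)$. We have $d_k(t)=\diag(tI_k,I_{n-k})$, of determinant $t^k$. So
\begin{equation}\label{typeA}
\langle G_K^\dagger,\ d_k(t)\mid t\in\K^\times\rangle=\PSL_n(\K,k).
\end{equation}
Put $M=\sum_i(-1)^iE_{i,n+1-i}$. The polarity defined by $M$ fixes the standard chamber and acts on matrices by $g\mapsto M(g^{\mathsf T})^{-1}M^{-1}$. This maps $x_{\pm k}(u)$ to $x_{\pm(n-k)}(u)$, so the polarity is the standard graph automorphism. If $n$ is even, then $M$ is alternating and the polarity is symplectic. As alternating matrices have square determinant, all symplectic polarities give the same extension of $\PSL_n(\K,2)$.

\emph{Type $\sD_\ell$, $\ell\ge3$.} Here $G_K^\dagger=\POm_{2\ell}(\K)$, with
\[x_k(u)=1+u(E_{k,k+1}-E_{-k-1,-k})\quad(k<\ell),\qquad x_\ell(u)=1+u(E_{\ell-1,-\ell}-E_{\ell,-\ell+1}).\]
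The diagonal similitudes induce $T_K$. In particular, $d_\ell(t)=\varphi_t$, and $d_1(t)$ multiplies $e_{\pm1}$ by $t^{\pm1}$ and fixes the other basis vectors. The group $G_K^\dagger$ is transitive on pairs consisting of an apartment and one of its chambers. So every type preserving similitude is diagonal modulo $G_K^\dagger$. Every diagonal isometry is a product of $G_K^\dagger$-conjugates of elements $d_1(t)$. Hence $\widehat G_K=\overline{\PGO}^\circ_{2\ell}(\K)$ and
\begin{equation}\label{typeD}
\begin{aligned}
\langle G_K^\dagger,\ d_1(t)\mid t\in\K^\times\rangle&=\PGO^\circ_{2\ell}(\K),\\
\langle G_K^\dagger,\ d_\ell(t)\mid t\in\K^\times\rangle&=\overline{\POm}_{2\ell}(\K).
\end{aligned}
\end{equation}
The standard graph automorphism that interchanges the nodes $\ell-1$ and $\ell$ is the isometry $e_\ell\leftrightarrow e_{-\ell}$. It extends $\PGO^\circ_{2\ell}(\K)$ to $\PGO_{2\ell}(\K)$, and $\overline{\PGO}^\circ_{2\ell}(\K)$ to $\overline{\PGO}_{2\ell}(\K)$.

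\subsection{The special projectivity groups}
If the weights $\omega_j$, $j\in J$, generate $P/Q$, then $A_J=0$ and $\Pi^+(F)=\widehat G_K$. According to the plates of \cite{Bou}, the group $P/Q$ is
\begin{itemize}
\item generated by any two of $\omega_1,\omega_{r-1},\omega_r$ for $\sD_r$, and by either of $\omega_{r-1},\omega_r$ if $r$ is odd;
\item generated by either of $\omega_1,\omega_6$ for $\sE_6$, and by either of $\omega_2,\omega_7$ for $\sE_7$;
\item trivial for $\sE_8$.
\end{itemize}
So suppose that $A_J\ne0$. In type $\sD_r$, the set $K$ contains two of the three end nodes, and it contains $r-1$ and $r$ if $r$ is odd. In type $\sE_6$ it contains $1$ and $6$, and in type $\sE_7$ it contains $2$ and $7$. Since $K$ is connected and $K\ne I$, five cases remain. In each of them a single edge leaves $K$. Let $k$ be its endpoint in $K$, in a Bourbaki labelling of $K$. By Theorem~\ref{B}$(i)$, the group $\Pi^+(F)$ is generated by $G_K^\dagger$ and the $d_k(t)$. Now \eqref{typeA} and \eqref{typeD} give:
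\[\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|c|l}
\Delta & K & k & \Pi^+(F)\\ \hline
\sD_r & \sD_\ell & 1 & \PGO^\circ_{2\ell}(\K)\\
\sD_r,\ r\text{ even} & \sA_{r-1} & 2 & \PSL_r(\K,2)\\
\sE_6 & \sA_5 & 3 & \PSL_6(\K,3)\\
\sE_7 & \sA_5=\{2,4,5,6,7\} & 2 & \PSL_6(\K,2)\\
\sE_7 & \sD_6 & 6 & \overline{\POm}_{12}(\K)
\end{array}\]
These are the shaded rows. The column $\Pi^+(F)$ of both tables is proved.

\subsection{The general projectivity groups}
By Theorem~\ref{C} and Lemma~\ref{list}, we have $\Pi(F)=\Pi^+(F)$ exactly when $|K|=1$, or $K$ occurs in the list of that lemma, or $K$ is not self-opposite. For $|K|\ge2$, the last possibility arises only in two situations:
\begin{itemize}
\item in $\sD_r$ with $r$ odd, when $K$ contains exactly one of $r-1,r$;
\item in $\sE_6$, when $K$ is none of $\{2,4\}$, $\{3,4,5\}$, $\sD_4$, $\sA_5$.
\end{itemize}
This accounts for all the entries $=$. In every other case, $\Pi(F)$ is the extension of $\Pi^+(F)$ by the non-trivial standard graph automorphism $\gamma_{\sigma_K}$, by Theorem~\ref{B}$(ii)$. For residues of type $\sD$, the permutation $\sigma_K$ interchanges the two families of maximal singular subspaces; for $\sD_4$ in $\sE_6$ we take the vertices of type $2$ as the points of the quadric. The matrix models then give the stated groups.\qed

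\medskip
We close with three remarks.

\begin{remark}\label{corrections}
Table~\ref{tabD} differs in two places from Table~1 in the arXiv version of \cite{BSV}, both for odd $r$. First, row (A) there includes a duality even when $K$ contains exactly one of $r-1,r$. Such a cotype is not self-opposite, so there are no odd projectivities from $\Res(F)$ to itself. Secondly, row (A3) there gives $\Pi(F)=\PGO_6(\K)$ for all $r$. For odd $r$ all these projectivities preserve types, and the group is $\PGO_6^\circ(\K)$. In both cases our entry is the one required by \cite[Theorem~B]{BSV}. Apart from this, the tables agree; our $\PSL_r(\K,2)$ appears there as $\PGL_r(\K,2)$.
\end{remark}

\begin{remark}
Theorem~\ref{B} also detects relations between the components of a reducible residue. Take $K=\{2,5,7\}$ in $\sE_7$. The nodes $4$ and $6$ contribute $d_2(t)d_5(t)$ and $d_5(t)d_7(t)$, and $\sigma_K=\id$. So $\Pi(F)=\Pi^+(F)$ consists of the triples in $\PGL_2(\K)^3$ for which the product of the three determinants is a square.
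\end{remark}

\begin{remark}
Theorem~\ref{A} and Corollary~\ref{odd} hold for every irreducible Moufang spherical building of rank at least $2$. We make no claim about Theorem~\ref{C} beyond the simply laced types, where the rule in terms of polar types is known to break down \cite{BV}.
\end{remark}

\end{document}
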